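\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\textsc{Fluctuations of Nodal Volumes for Hyperbolic Random Waves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fluctuations of nodal sets of Gaussian random waves have been studied in depth in Euclidean space and on the sphere. We treat the third model geometry, the hyperbolic space $\HH^n$, and find the variance asymptotics and the limit law of the nodal volume in large balls, for every dimension and every eigenvalue $\lambda>0$. A phase transition occurs at $\lambda_\star=3(n-1)^2/16$. Below $\lambda_\star$ the rescaled nodal volume converges in mean square to an explicit non-Gaussian variable. At $\lambda_\star$ the limit is Gaussian and the variance has a logarithmic correction. Above $\lambda_\star$ the variance is of the order of the volume, and a Central Limit Theorem holds for domains of arbitrary shape. Berry's cancellation fails on large balls at every fixed eigenvalue. It reappears at high frequency, where we obtain the exact variance asymptotics and a Central Limit Theorem uniformly in the radius. In the hyperbolic plane, Berry's logarithm is cut off at the curvature scale.
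\end{abstract}

\section{Background and notation}

The size of the zero set is one of the basic statistics of a random Laplace eigenfunction. Berry \cite{Be02} predicted that the nodal length of planar random waves has an unexpectedly small variance, logarithmic in the frequency. This was proved for spherical harmonics in \cite{Wi10}. Central Limit Theorems followed on the sphere \cite{MRW20} and in the plane \cite{NPR19}. In these works the small variance is explained by the vanishing, exact or asymptotic, of the second Wiener chaos, which is now called Berry's cancellation. See \cite{DEL21,Ga25} for Euclidean spaces of higher dimension and \cite{DNPR23,ST26} for compact manifolds.

In constant negative curvature the natural model is the Gaussian wave on hyperbolic space \cite{CL12}, which is used in \cite{ABM18} to formulate Berry's conjecture for manifolds of large volume. Grotto and Peccati \cite{GP23} proved limit theorems for integral functionals of this field, such as polyspectra, excursion volumes and occupation densities. They considered both high frequencies and large domains, and found that the two regimes are not equivalent. The nodal volume involves the gradient and is not a functional of that kind. To our knowledge its fluctuations have remained open in both regimes, and the aim of this paper is to determine them.

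\subsection{Hyperbolic random waves}

Let $\HH^n$, $n\ge2$, be the real hyperbolic space of curvature $-1$, with distance $d$ and origin $o$, and put $\rho=(n-1)/2$. The $L^2$-spectrum of $-\Delta$ is $[\rho^2,\infty)$. We write $|x|=d(o,x)$, $|D|$ for the volume of a set $D$, and $B_R$ for the ball of radius $R$ centred at $o$. We denote by $\sigma$ the uniform probability measure on $S=\mathbb S^{n-1}$, and by $\omega_j$ the area of $\mathbb S^j$, with $\omega_0=2$. Thus $|\partial B_R|=\omega_{n-1}\sinh^{2\rho}R$, and
\begin{equation}\label{iso}
\lim_{R\to\infty}\frac{|\partial B_R|}{|B_R|}=2\rho,\qquad \frac{|\partial B_R|}{|B_R|}\le\frac{C}{\min(R,1)} .
\end{equation}

For $\lambda>0$ set $s=\rho-\sqrt{\rho^2-\lambda}$, so that $\lambda=s(2\rho-s)$. We have $0<s<\rho$ if $\lambda<\rho^2$, and $\re s=\rho$ otherwise. The spherical function
\begin{equation}\label{sph}
F(r)=F_\lambda(r)=\int_S(\cosh r-\theta_1\sinh r)^{-s}\,d\sigma(\theta)
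\end{equation}
is the solution of
\begin{equation}\label{ode}
F''+2\rho\coth r\,F'+\lambda F=0,\qquad F(0)=1,\quad F'(0)=0,
\end{equation}
see \cite{He84}. The kernel $F(d(x,y))$ is positive semidefinite for every $\lambda>0$, including the values below the spectrum \cite{FH74}. The \emph{hyperbolic random wave} is the centred Gaussian field with this covariance. It is almost surely a smooth solution of $\Delta u+\lambda u=0$.

Throughout, $1\le k\le n-1$ and $u=(u_1,\dots,u_k)$ is a vector of independent hyperbolic random waves with the same eigenvalue $\lambda$. The main case is $k=1$. The case $n=3$, $k=2$ describes the vortex lines of a complex wave.

\subsubsection{Separation of variables}

Let $Y_{\ell m}$, $\ell\ge0$, $1\le m\le N_\ell$, be a real orthonormal basis of $L^2(\sigma)$, with $Y_{\ell m}$ a spherical harmonic of degree $\ell$. In polar coordinates, the coefficient of $u_i(r,\cdot)$ along $Y_{\ell m}$ solves a second order radial equation that depends only on $\ell$. The solutions of this equation which are bounded at $r=0$ form a one-dimensional space. By isotropy, different coefficients are uncorrelated and their variance does not depend on $m$. Hence
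\begin{equation}\label{KL}
u_i(r,\theta)=\sum_{\ell\ge0}f_\ell(r)\sum_{m=1}^{N_\ell}\xi_{i\ell m}Y_{\ell m}(\theta),
\end{equation}
with deterministic functions $f_\ell$ and independent standard Gaussian variables $\xi_{i\ell m}$. We shall use the independent centred chi-square variables
\[
V_\ell=\sum_{i=1}^k\sum_{m=1}^{N_\ell}(\xi_{i\ell m}^2-1).
\]

\noindent\textbf{Some conventions.} The positive constants $c,C$ depend on $n$ and $k$, and also on $\lambda$ when $\lambda$ is fixed. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $c\le a/b\le C$. The rising factorial is $(a)_\ell=a(a+1)\cdots(a+\ell-1)$.

\subsection{Dependence properties}

For $\theta,\theta'\in S$ let $\chi=|\theta-\theta'|/2$. If $\theta'$ has law $\sigma$, then $\chi^2$ has the Beta$(\rho,\rho)$ law. Therefore, for $0<s<\rho$,
\begin{equation}\label{cs}
c_s:=\int_S\chi^{-2s}\,d\sigma(\theta')=\frac{\Gamma(2\rho)\Gamma(\rho-s)}{\Gamma(\rho)\Gamma(2\rho-s)}<\infty .
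\end{equation}
For these values of $s$ one has $F(r)\sim c_se^{-sr}$ as $r\to\infty$, while $|F(r)|\le C(1+r)e^{-\rho r}$ for $\lambda\ge\rho^2$ (see Appendix \ref{appA}).

The covariance is never square integrable, since $\Delta$ has no eigenfunction in $L^2(\HH^n)$. The relevant question is instead whether the kernel $F^2$ defines a bounded operator on $L^2(\HH^n)$. This is the case when $2\re s>\rho$, that is, when $\lambda$ exceeds
\[
\lambda_\star:=\frac{3\rho^2}{4}=\frac{3(n-1)^2}{16}.
\]
We speak of \emph{short range dependence} if $\lambda>\lambda_\star$, and of \emph{long range dependence} if $\lambda\le\lambda_\star$.

\section{Main Results}

\subsection{The nodal volume}

The Gaussian vector $(u(x),\nabla u(x))$ is non-degenerate. So $0$ is almost surely a regular value of $u$ \cite[Proposition 6.12]{AW09}, and $u^{-1}(0)$ is a smooth submanifold of dimension $n-k$. For a bounded Borel function $\varphi$ with bounded support we set
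\[
\cL(\varphi)=\int_{u^{-1}(0)}\varphi\,d\mathcal H^{n-k},
\]
and we call $\cL(D)=\cL(1_D)$ the \emph{nodal volume} in $D$. For a $k\times n$ matrix $z'$ let $J(z')=\det(z'z'^{\top})^{1/2}$. Let $\bar J$ be the mean of $J$ when the entries are independent standard Gaussians.

\begin{lemma}\label{square}
For every bounded Borel set $D$, the variable $\cL(D)$ is square integrable, and
\[
\E\cL(D)=\mu|D|,\qquad \mu:=\Big(\frac{\lambda}{2\pi n}\Big)^{k/2}\bar J .
\]
\end{lemma}

The proof is in Appendix \ref{appC}. For $n=2$ one finds $\mu^2=\lambda/8$. We write $\cL(D)[q]$ for the projection of $\cL(D)$ on the $q$-th Wiener chaos \cite[Section 2.2]{NP12}, and
\[
\widetilde\cL(D)=\frac{\cL(D)-\E\cL(D)}{\sqrt{\Var\cL(D)}} .
\]

\subsection{Statement of main results}

\subsubsection{Long range dependence}

\begin{definition}
For $0<s<\rho/2$, let
\[
\mathcal R_s=\sum_{\ell\ge0}\frac{(s)_\ell}{(2\rho-s)_\ell}\,V_\ell .
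\]
\end{definition}

The weights are of order $\ell^{2s-2\rho}$ and $N_\ell\asymp\ell^{2\rho-1}$, so the series converges in $L^2(\Omega)$. The weights are also positive. Hence $\mathcal R_s$ has a positive third cumulant and is not Gaussian. It is a spherical analogue of the Rosenblatt variable \cite{Ta75,DM79}.

\begin{theorem}\label{long}
Let $0<\lambda<\lambda_\star$. As $R\to\infty$,
\[
e^{2sR}\left(\frac{\cL(B_R)}{\E\cL(B_R)}-1\right)\longrightarrow-\frac{\rho\,c_s^2}{2\rho-s}\,\mathcal R_s\qquad\text{in }L^2(\Omega).
\]
In particular $\Var\cL(B_R)$ is asymptotic to a positive multiple of $|B_R|^{2-2s/\rho}$, and $\widetilde\cL(B_R)$ converges to the non-Gaussian variable $-\mathcal R_s/\sqrt{\Var\mathcal R_s}$.
\end{theorem}

At the threshold the second chaos still dominates, but it is asymptotically Gaussian.

\begin{theorem}\label{crit}
Let $\lambda=\lambda_\star$. As $R\to\infty$,
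\[
\Var\cL(B_R)\sim\frac{4k\,\omega_{n-2}\,c_{\rho/2}^2}{9\rho}\,\mu^2\,R\,|B_R|,\qquad \widetilde\cL(B_R)\xrightarrow{\ d\ }\mathcal N(0,1).
\]
\end{theorem}

\subsubsection{Short range dependence}

The next result covers the whole spectrum $[\rho^2,\infty)$ and also the interval $(\lambda_\star,\rho^2)$ below it. Call a set \emph{admissible} if it is a bounded union of open balls of radius one.

\begin{theorem}\label{short}
Let $\lambda>\lambda_\star$. For every admissible set $D$,
\begin{equation}\label{twosided}
c|D|\le\Var\cL(D)[2]\le\Var\cL(D)\le C|D| .
\end{equation}
If $D_j$ are admissible and $|D_j|\to\infty$, then $\widetilde\cL(D_j)\xrightarrow{d}\mathcal N(0,1)$. Moreover the limit
\[
v(\lambda):=\lim_{R\to\infty}\frac{\Var\cL(B_R)}{|B_R|}\in(0,\infty)
\]
exists, and is given by \eqref{vlambda} below.
\end{theorem}

\subsubsection{High frequencies}

We now let both $\lambda$ and $R$ vary. The relevant parameter is
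\[
T=\sqrt\lambda\,\min(R,1).
\]
The radius may stay fixed, shrink, or grow at any speed.

\begin{theorem}\label{high}
There are constants $\kappa_{n,k}>0$, $n\ge3$, such that, as $T\to\infty$,
\[
\Var\cL(B_R)\sim
\begin{cases}
\dfrac{1}{256\pi}\,|B_R|\log T,& n=2,\\[2mm]
\kappa_{n,k}\,\lambda^{k-n/2}\,|B_R|,& n\ge3,
\end{cases}
\]
and $\widetilde\cL(B_R)\xrightarrow{d}\mathcal N(0,1)$. The second chaos carries a fraction $O(1/T)$ of the variance.
\end{theorem}

The statement is uniform in $R\ge1$. It therefore gives $v(\lambda)\sim(512\pi)^{-1}\log\lambda$ for $n=2$, and $v(\lambda)\sim\kappa_{n,k}\lambda^{k-n/2}$ for $n\ge3$, as $\lambda\to\infty$.

\subsection{Structure of the paper}

Section \ref{disc} relates these theorems to earlier work. Section \ref{proofs} sets up the chaos expansion, computes the second order projection exactly, bounds the other projections, and then proves the four theorems. The appendices contain the covariance estimates, two integration formulas and the justification of the chaos expansion.

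\section{Discussion}\label{disc}

\subsection{A comparison with the Euclidean and spherical literature}

For random waves in the plane and on the two-sphere, the following is known \cite{Wi10,MRW20,NPR19}:
\begin{itemize}
\item the second chaos of the nodal length is zero on the sphere, and is a negligible boundary term in the plane;
\item the fourth chaos dominates and produces a logarithm in the variance;
\item the limit is Gaussian;
\item in the plane, large domains and high frequencies are the same regime, by scaling.
\end{itemize}
On hyperbolic space these statements change as follows.
\begin{itemize}
\item The second chaos is still a boundary term, but at fixed $\lambda$ it is never negligible on large balls. It carries a positive fraction of the variance for $\lambda>\lambda_\star$, and asymptotically all of it for $\lambda\le\lambda_\star$. Proposition \ref{gap} traces this to the spectral gap of the Laplacian.
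\item For $n=2$, Berry's logarithm counts only the scales between the wavelength and the curvature radius. It is present as $\lambda\to\infty$, with the planar constant, and absent as $R\to\infty$. This is the nodal counterpart of the discrepancy found in \cite{GP23} for the fourth polyspectrum.
\item The Central Limit Theorem on large balls holds if and only if $\lambda\ge\lambda_\star$. In the hyperbolic plane the threshold is $3/16$.
\end{itemize}

The closest earlier phase transition concerns the zeros of hyperbolic Gaussian analytic functions. There Buckley \cite{Bu15} found a change in the order of the variance, and Buckley and Nishry \cite{BN22} proved a non-Gaussian limit beyond it. Non-Gaussian limits on large hyperbolic balls are also known for Poisson hyperplanes \cite{HHT21,KRT22}.

Several of our tools are standard. The chaos expansion of level sets goes back to \cite{KL01}. The reduction of the second chaos by Green's identity is used in \cite{NPR19}. In \cite{MRV22} it is combined with a spherical harmonic decomposition to obtain Rosenblatt-type limits for level curves under long memory. Positivity of limiting variances through convolutions of the spectral measure appears in \cite{GMT24,Ga25}.

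We do not treat zero-dimensional nodal sets ($k=n$) or rates of convergence. Theorems \ref{long}, \ref{crit} and \ref{high} are proved for balls only.

\section{Proofs of the main results}\label{proofs}

\subsection{The Kac--Rice formula and the Wiener chaos expansion}

In an orthonormal frame at $x$, the normalized jet
\[
X(x)=\big(u(x),\sqrt{n/\lambda}\,\nabla u(x)\big)
\]
is a $k\times(n+1)$ matrix of independent standard Gaussians. We write such matrices as $z=(z_0,z')$, with $z_0\in\R^k$. Let $d(x,y)=r>0$, and use frames that are parallel along the geodesic from $x$ to $y$, with first vector tangent to it. Different rows of the jets are independent. Corresponding rows of $X(x)$ and $X(y)$ have cross-covariance
\begin{equation}\label{M}
M(r)=\begin{pmatrix}
F&\sqrt{n/\lambda}\,F'&0\\[1mm]
-\sqrt{n/\lambda}\,F'&-nF''/\lambda&0\\[1mm]
0&0&-\dfrac{nF'}{\lambda\sinh r}\,I_{n-1}
\end{pmatrix}.
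\end{equation}
Its operator norm is denoted by $\gamma(r)$, so $\gamma(r)\le1$.

For $\varepsilon>0$ let
\[
G^\varepsilon(z)=\frac{(2\pi)^{k/2}}{(2\varepsilon)^k}\,1_{[-\varepsilon,\varepsilon]^k}(z_0)\,\frac{J(z')}{\bar J}.
\]
As $\varepsilon\to0$, the component of $G^\varepsilon$ of Hermite degree $q$ converges to a polynomial $G_q$ (see Appendix \ref{appC}). We have $G_0=1$, and $G_q=0$ for odd $q$. All these functions are invariant under changes of frame.

Given an $(n+1)\times(n+1)$ matrix $M$ with $\|M\|\le1$, let $Z,\tilde Z$ be jointly Gaussian standard $k\times(n+1)$ matrices. We take the $k$ pairs of corresponding rows to be independent, each with cross-covariance $M$. Put
\[
\psi_q(M)=\E[G_q(Z)G_q(\tilde Z)],\qquad
\Psi(M)=\frac{\E[J(Z')J(\tilde Z')\mid Z_0=\tilde Z_0=0]}{\bar J^{\,2}\,(1-M_{00}^2)^{k/2}},
\]
the latter for $|M_{00}|<1$. The function $\psi_q$ is a homogeneous polynomial of degree $q$, and $\Psi$ is continuous.

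\begin{proposition}\label{chaos}
We have $|\psi_q(M)|\le C(1+q)^k\|M\|^q$ and $\Psi(M)\le C(1-M_{00}^2)^{-k/2}$. If $\|M\|<1$, then $\Psi(M)=\sum_{q\ge0}\psi_q(M)$. For every bounded Borel function $\varphi$ with bounded support,
\begin{align}
\cL(\varphi)[q]&=\mu\int\varphi(x)\,G_q(X(x))\,dx,\label{proj}\\
\E\,\cL(\varphi)^2&=\mu^2\iint\varphi(x)\varphi(y)\,\Psi\big(M(d(x,y))\big)\,dx\,dy<\infty.\label{KR}
\end{align}
\end{proposition}

The proof is given in Appendix \ref{appC}.

We need $G_2$ and part of $G_4$ explicitly. In terms of the Hermite polynomials $H_j$, the expansion of $\sqrt{2\pi}\,\delta_0$ begins with $1-\frac12H_2+\frac18H_4$. The function $J$ is even and homogeneous of degree one in each row $z_i'$, and it is rotation invariant. Hence the conditional expectation of $J/\bar J$ given one row is $h(z_i')=|z_i'|/\E|N|$, where $N$ is standard Gaussian in $\R^n$.

The Hermite components of $h$ are radial. A radial Hermite polynomial with leading part $a|z|^{2j}$, evaluated at $\sqrt t\,N$, has mean $a(t-1)^j\,\E|N|^{2j}$. Since
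\[
\E\,h(\sqrt t\,N)=\sqrt t=1+\tfrac12(t-1)-\tfrac18(t-1)^2+\cdots,
\]
the components of $h$ of degrees two and four have leading parts $|z_i'|^2/(2n)$ and $-|z_i'|^4/(8n(n+2))$. By evenness in each row, $G_2$ has no term that mixes two rows. Therefore
\begin{equation}\label{G2}
G_2(z)=\frac12\sum_{i=1}^k\Big(\frac{|z_i'|^2}{n}-z_{0i}^2\Big).
\end{equation}

Let $G_4^{(1)}$ be the part of $G_4$ that involves only the first row, which we write as $(z_0,z')\in\R\times\R^n$. If $k=1$, then $G_4^{(1)}=G_4$. The leading part of $G_4^{(1)}$ is
\[
\frac{z_0^4}{8}-\frac{z_0^2|z'|^2}{4n}-\frac{|z'|^4}{8n(n+2)} .
\]
Let $g$ be the associated symmetric $4$-linear form. Then
\begin{equation}\label{wick}
\E[G_4^{(1)}(Z)G_4^{(1)}(\tilde Z)]=24\,\langle g,M^{\otimes4}g\rangle .
\end{equation}
For a unit vector $\eta\in\R^n$ put $\mathbf e_\eta=(1,i\sqrt n\,\eta)$. Polarization gives
\begin{equation}\label{gee}
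g(\mathbf e_\eta,\mathbf e_\eta,\bar{\mathbf e}_\eta,\bar{\mathbf e}_\eta)=\frac18-\frac1{12}-\frac{n}{8(n+2)}=-\frac{n-1}{12(n+2)}\ne0 .
\end{equation}

\subsubsection{The second order chaotic projection}

By \eqref{G2} and the eigenvalue equation,
\begin{equation}\label{green}
G_2(X)=\frac12\sum_i\Big(\frac{|\nabla u_i|^2}{\lambda}-u_i^2\Big)=\frac1{4\lambda}\sum_i\Delta(u_i^2).
\end{equation}
The points $(R,\theta)$ and $(R,\theta')$ are at distance $d_R=2\arsinh(\chi\sinh R)$. Consider the kernel on $S\times S$ given by
\begin{equation}\label{KRdef}
K_R(\chi)=\frac12\frac{\partial}{\partial R}F(d_R)=F'(d_R)\,\frac{\chi\cosh R}{\sqrt{1+\chi^2\sinh^2R}} .
\end{equation}
Let $\beta_\ell(R)$ be the eigenvalue of the corresponding operator of $L^2(\sigma)$ on the harmonics of degree $\ell$.

\begin{proposition}\label{second}
For all $\lambda,R>0$,
\begin{equation}\label{diag}
\cL(B_R)[2]=\frac{\mu|\partial B_R|}{2\lambda}\sum_{\ell\ge0}\beta_\ell(R)V_\ell ,
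\end{equation}
and
\begin{equation}\label{var2}
\Var\cL(B_R)[2]=\frac{2^{n-2}k\,\omega_{n-2}\,\mu^2}{\lambda^2}\,|\partial B_R|\,\coth^2R\;I_R,
\end{equation}
where
\[
I_R=\int_0^{\sinh R}F'(2\arsinh y)^2\,\frac{y^n}{1+y^2}\Big(1-\frac{y^2}{\sinh^2R}\Big)^{\frac{n-3}2}dy .
\]
\end{proposition}

\begin{proof}
By \eqref{proj}, \eqref{green}, the divergence theorem and \eqref{KL},
\[
\cL(B_R)[2]=\frac{\mu}{2\lambda}\sum_i\int_{\partial B_R}u_i\,\partial_ru_i
=\frac{\mu|\partial B_R|}{2\lambda}\sum_{i,\ell,m}f_\ell(R)f_\ell'(R)\,\xi_{i\ell m}^2 .
\]
The left side is centred, so we may replace $\xi_{i\ell m}^2$ by $\xi_{i\ell m}^2-1$. By \eqref{KL} the kernel $F(d_R)$ has eigenvalues $f_\ell(R)^2$. Differentiating in $R$ gives $f_\ell f_\ell'=\beta_\ell$, which proves \eqref{diag}.

It follows that
\begin{equation}\label{HS}
\Var\cL(B_R)[2]=\frac{k\mu^2|\partial B_R|^2}{2\lambda^2}\sum_\ell N_\ell\beta_\ell(R)^2=\frac{k\mu^2|\partial B_R|^2}{2\lambda^2}\,\|K_R\|_{L^2(\sigma\otimes\sigma)}^2 .
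\end{equation}
The density of $\chi$ on $[0,1]$ is $2^{n-1}(\omega_{n-2}/\omega_{n-1})\chi^{n-2}(1-\chi^2)^{(n-3)/2}$. The substitution $y=\chi\sinh R$ now gives \eqref{var2}.
\end{proof}

In Euclidean space, the Laplacian in \eqref{green} suppresses the second chaos on large domains. The spectral gap prevents this on $\HH^n$.

\begin{proposition}\label{gap}
If $\lambda>\lambda_\star$, then for every bounded Borel set $D$,
\[
\Var\cL(D)[2]\ge\frac{k\mu^2\rho^4}{8\lambda^2}\iint_{D\times D}F(d(x,y))^2\,dx\,dy .
\]
\end{proposition}

\begin{proof}
Let $P$ be the operator with kernel $F(d(x,y))^2$. It is positive semidefinite, and it is bounded on $L^2(\HH^n)$ by Lemmas \ref{cov}(ii) and \ref{integ}(a). Radial kernels commute (see Appendix \ref{appB}), so $P$ commutes with the heat semigroup. Hence $P^{1/2}$ commutes with $\Delta$.

Let $\varphi\in C_c^\infty(\HH^n)$. By \eqref{green},
\[
\cL(\varphi)[2]=\frac\mu{4\lambda}\sum_i\int(u_i^2-1)\,\Delta\varphi\,dx .
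\]
Since $-\Delta\ge\rho^2$, we obtain
\[
\Var\cL(\varphi)[2]=\frac{k\mu^2}{8\lambda^2}\langle\Delta\varphi,P\Delta\varphi\rangle
=\frac{k\mu^2}{8\lambda^2}\|\Delta P^{1/2}\varphi\|^2\ge\frac{k\mu^2\rho^4}{8\lambda^2}\langle\varphi,P\varphi\rangle .
\]
The two ends of this chain are quadratic forms in $\varphi$ with bounded kernels, the first by \eqref{proj}. We may therefore let $\varphi\to1_D$ in $L^1$.
\end{proof}

\subsubsection{Higher-order chaotic projections}

For $Q\in\{2,4,6\}$ put
\[
\Psi_Q=\Psi-\sum_{q<Q}\psi_q,\qquad E_Q(r)=\gamma(r)^Q\,(1-F(r)^2)^{-k/2}.
\]
By Lemma \ref{cov}(i), $E_Q(r)=O(r^{-k})$ as $r\to0$. This singularity is integrable on $\HH^n$, because $k<n$.

\begin{lemma}\label{rem}
For $0\le t\le1$ we have $|\Psi_Q(tM(r))|\le CE_Q(r)$, with $C$ independent of $\lambda$. Moreover, for every bounded Borel set $D$,
\begin{equation}\label{abel}
\sum_{q\ge Q}t^q\Var\cL(D)[q]=\mu^2\iint_{D\times D}\Psi_Q\big(tM(d(x,y))\big)\,dx\,dy .
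\end{equation}
\end{lemma}

\begin{proof}
If $\gamma(r)\le1/2$, sum the bounds on $\psi_q$, $q\ge Q$, from Proposition \ref{chaos}. If $\gamma(r)>1/2$, use the bound on $\Psi$ and the bounds on the finitely many $\psi_q$ with $q<Q$. This proves the first claim.

By \eqref{proj}, $\Var\cL(D)[q]=\mu^2\iint_{D\times D}\psi_q(M(d(x,y)))\,dx\,dy$ for $q\ge1$. For $t<1$, identity \eqref{abel} follows by summing a uniformly convergent series. For $t=1$ it follows from \eqref{KR}.
\end{proof}

Write $\cL(D)[q]=\mu I_q(h_q)$, where $I_q$ is the multiple Wiener integral and $h_q$ is symmetric. Let $\otimes_p$ denote the contraction of order $p$ \cite[Appendix B]{NP12}. Let $A_j$ be the operator on $L^2(D)$ with kernel $\gamma(d(x,y))^j$.

\begin{lemma}\label{contr}
For $1\le p\le q-1$, and with $C_q$ independent of $\lambda$ and $D$,
\[
\|h_q\otimes_ph_q\|^2\le C_q\|A_1\|_{\rm HS}^2\|A_1\|_{\rm op}^2 .
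\]
If $q\ge4$, the same bound holds with $\|A_3\|_{\rm op}$ in place of $\|A_1\|_{\rm op}$.
\end{lemma}

\begin{proof}
The kernel $h_q$ is the integral over $D$ of a fixed linear combination of $q$-fold tensor products of entries of $X(x)$. An entry of $X(x_i)$ and an entry of $X(x_j)$ have covariance at most $\gamma_{ij}=\gamma(d(x_i,x_j))$ in absolute value. With $a=\gamma_{12}\gamma_{34}$ and $b=\gamma_{23}\gamma_{41}$, this gives
\[
\|h_q\otimes_ph_q\|^2\le C_q\int_{D^4}a^pb^{q-p}\,dx_1\cdots dx_4 .
\]
Since $a,b\le1$, the integrand is at most $ab$. If $q\ge4$, it is at most $a^3b+ab^3$. Finally, $ab^j$ and $a^jb$ both integrate to $\operatorname{tr}(A_1A_jA_1A_j)$, which is at most $\|A_1\|_{\rm HS}^2\|A_j\|_{\rm op}^2$.
\end{proof}

\subsection{Proof of Theorems \ref{long} and \ref{crit}}

Here $0<s\le\rho/2$ and $R\ge1$. Lemmas \ref{rem}, \ref{cov}(ii) and \ref{integ}(b) give
\begin{equation}\label{rest}
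\sum_{q\ge4}\Var\cL(B_R)[q]\le C|B_R|\Big(1+\int_1^{2R}e^{(\rho-4s)r}dr\Big).
\end{equation}
If $s=\rho/2$, the right side is $O(|B_R|)$. If $s<\rho/2$, the integral is at most $2R\max(1,e^{(2\rho-8s)R})=o(e^{(2\rho-4s)R})$, so the right side is $o(|B_R|^2e^{-4sR})$. In both theorems we may therefore replace $\cL(B_R)-\E\cL(B_R)$ by $\cL(B_R)[2]$.

The fraction in \eqref{KRdef} is at most $1$, and it tends to $1$ for $\chi>0$. Also $e^{d_R/2}\ge2\chi\sinh R$, and $e^{d_R/2}\sim\chi e^R$. Lemma \ref{cov}(ii) therefore yields
\begin{equation}\label{Klim}
e^{2sR}|K_R(\chi)|\le C\chi^{-2s},\qquad \lim_{R\to\infty}e^{2sR}K_R(\chi)=-s\,c_s\,\chi^{-2s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{long}]
Since $2s<\rho$, the function $\chi^{-2s}$ belongs to $L^2(\sigma\otimes\sigma)$, by \eqref{cs}. So the convergence in \eqref{Klim} holds in that space.

We compute the eigenvalues of the kernel $\chi^{-2s}$. The zonal harmonic of degree $\ell$ that equals $1$ at the pole is ${}_2F_1(-\ell,\ell+2\rho-1;\rho;\chi^2)$. Under the probability measure $c_s^{-1}\chi^{-2s}d\sigma$, the variable $\chi^2$ has the Beta$(\rho-s,\rho)$ law. By the Funk--Hecke formula and the Pfaff--Saalsch\"utz identity, the eigenvalue in degree $\ell$ is
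\[
c_s\;{}_3F_2(-\ell,\ell+2\rho-1,\rho-s;\,\rho,2\rho-s;\,1)=c_s\,\frac{(s)_\ell}{(2\rho-s)_\ell}.
\]
Parseval's identity now gives
\[
\sum_\ell N_\ell\Big(e^{2sR}\beta_\ell(R)+s\,c_s^2\,\frac{(s)_\ell}{(2\rho-s)_\ell}\Big)^2\longrightarrow0 .
\]
Equivalently, $e^{2sR}\sum_\ell\beta_\ell(R)V_\ell\to-s\,c_s^2\,\mathcal R_s$ in $L^2(\Omega)$. By \eqref{diag} and \eqref{iso},
\[
e^{2sR}\,\frac{\cL(B_R)[2]}{\mu|B_R|}\longrightarrow-\frac{\rho\,s\,c_s^2}{\lambda}\,\mathcal R_s=-\frac{\rho\,c_s^2}{2\rho-s}\,\mathcal R_s .
\]
The remaining statements follow, because $e^{-2\rho R}|B_R|$ has a positive limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Now $4s=n-1$. By Lemma \ref{cov}(ii),
\[
F'(2\arsinh y)^2\,\frac{y^n}{1+y^2}\sim\frac{2^{1-n}s^2c_s^2}{y}\qquad(y\to\infty),
\]
and the left side is at most $C/(1+y)$ for all $y>0$. Dropping the last factor in the integrand of $I_R$ changes the integral by $O(1)$, since
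\[
\int_0^1\big|(1-\chi^2)^{(n-3)/2}-1\big|\,\frac{d\chi}{\chi}<\infty .
\]
Hence $I_R\sim2^{1-n}s^2c_s^2R$. The variance asymptotics follow from \eqref{var2}, \eqref{iso} and $s/\lambda=2/(3\rho)$.

By \eqref{HS}, this also shows that $\sum_\ell N_\ell\beta_\ell(R)^2\asymp Re^{-2\rho R}$. On the other hand, \eqref{Klim} and \eqref{cs} give
\[
\sup_\ell|\beta_\ell(R)|\le\int_S|K_R|\,d\sigma\le Ce^{-\rho R}.
\]
Thus
\[
\frac{\sum_\ell N_\ell\beta_\ell(R)^4}{\big(\sum_\ell N_\ell\beta_\ell(R)^2\big)^2}\le\frac CR .
\]
Lyapunov's theorem, applied to the independent variables $\beta_\ell(R)(\xi_{i\ell m}^2-1)$, shows that \eqref{diag} is asymptotically Gaussian.
\end{proof}

\subsection{Proof of Theorem \ref{short}}

We use the following consequence of the Fourth Moment Theorem.

\begin{theorem}[{\cite[Theorem 6.3.1]{NP12}}]\label{NP}
Let $Y_j=\sum_{q\ge1}I_q(h_{j,q})$ be square integrable, with symmetric kernels $h_{j,q}$. Assume that:
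\begin{itemize}
\item[(a)] $\Var I_q(h_{j,q})\to v_q$ for each $q$, and $\sum_qv_q<\infty$;
\item[(b)] $\|h_{j,q}\otimes_ph_{j,q}\|\to0$ for all $1\le p\le q-1$;
\item[(c)] $\sup_j\sum_{q\ge q_0}\Var I_q(h_{j,q})\to0$ as $q_0\to\infty$.
\end{itemize}
Then $Y_j$ converges in law to $\mathcal N(0,\sum_qv_q)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{short}]
By Lemma \ref{cov}(ii), $\gamma(r)\le Ce^{-ar}$ for some $a>\rho/2$. The function $\Xi=F_{\rho^2}$ satisfies $0<\Xi(r)\le C(1+r)e^{-\rho r}$. Hence
\begin{equation}\label{dom}
\int_{\HH^n}E_2(|x|)\,\big(\Xi(|x|)+e^{-\rho|x|}\big)\,dx<\infty .
\end{equation}

\emph{The variance.} The upper bound in \eqref{twosided} follows from \eqref{dom} and Lemmas \ref{rem} and \ref{integ}(a). For the lower bound, fix $r_0>0$ such that $F\ge1/2$ on $[0,r_0]$. Each $x\in D$ lies in a unit ball contained in $D$, so the points of $D$ within distance $r_0$ of $x$ have volume at least $c$. Proposition \ref{gap} then gives $\Var\cL(D)[2]\ge c|D|$.

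For balls, Lemma \ref{integ}(b), \eqref{dom} and dominated convergence give
\begin{equation}\label{vlambda}
v(\lambda)=\mu^2\int_{\HH^n}\big(\Psi(M(|x|))-1\big)\,w(|x|)\,dx ,
\end{equation}
with the weight $w$ defined in that lemma. This number is positive by \eqref{twosided}.

\emph{The tail of the expansion.} Subtract \eqref{abel} at $t<1$ from \eqref{abel} at $t=1$, and apply Lemma \ref{integ}(a). For $q_0\ge2$ this gives
\[
(1-t^{q_0})\sum_{q\ge q_0}\Var\cL(D)[q]\le\mu^2|D|\int_{\HH^n}\big|\Psi_2(M(|x|))-\Psi_2(tM(|x|))\big|\,\Xi(|x|)\,dx .
\]
The integral does not depend on $D$. It tends to $0$ as $t\to1$, by continuity of $\Psi$ and dominated convergence. Taking $t=1-1/q_0$, we see that $|D|^{-1}\sum_{q\ge q_0}\Var\cL(D)[q]\to0$ as $q_0\to\infty$, uniformly in $D$.

\emph{The contractions.} Lemma \ref{integ}(a) gives $\|A_1\|_{\rm HS}^2\le C|D|$. Split the kernel of $A_1$ according to whether $d(x,y)\le b$ or not. Bound the first part by Schur's test and the second by its Hilbert--Schmidt norm. Then
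\[
\|A_1\|_{\rm op}\le|B_b|+\Big(|D|\int_{|x|>b}\gamma(|x|)^2\,\Xi(|x|)\,dx\Big)^{1/2}.
\]
Since $b$ is arbitrary, $\|A_1\|_{\rm op}^2=o(|D|)$ as $|D|\to\infty$. By Lemma \ref{contr}, $\|h_q\otimes_ph_q\|=o(|D|)$.

Thus $Y_j=|D_j|^{-1/2}(\cL(D_j)-\E\cL(D_j))$ satisfies (b) and (c) of Theorem \ref{NP}. Every subsequence has a further subsequence along which (a) holds. Along it, $\Var Y_j\to\sum_qv_q$ by (c), and this limit is positive by \eqref{twosided}. Hence $\widetilde\cL(D_j)\to\mathcal N(0,1)$ in law.
\end{proof}

\subsection{Proof of Theorem \ref{high}}

We argue along an arbitrary sequence of pairs $(\lambda,R)$ with $T\to\infty$. In particular $\lambda\to\infty$. All constants are now independent of $\lambda$ and $R$. Put
\[
R_1=\min(R,1),\qquad \Lambda=\mu^2\lambda^{-n/2}|B_R| ,
\]
so that $\Lambda$ is a constant multiple of $\lambda^{k-n/2}|B_R|$.

We shall use the variable $\tau=\sqrt\lambda\sinh r$. In this variable the radial volume element is $\omega_{n-1}\lambda^{-n/2}\tau^{n-1}d\tau/\cosh r$. Lemma \ref{cov}(i) and (iii) give
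\begin{equation}\label{env}
\gamma(r)\le C(1+\tau)^{-\rho},\qquad E_Q(r)\le C\min(\tau,1)^{-k}(1+\tau)^{-Q\rho}.
\end{equation}
The last bound is integrable against $\tau^{n-1}d\tau$ when $Q=4$ and $n\ge3$, and when $Q=6$ and $n=2$.

\medskip\noindent\emph{Step 1: the second chaos.}
We have $F'(r)^2\le\lambda\gamma(r)^2\le C\lambda^{1-\rho}\sinh^{-2\rho}r$, and $\sinh(2\arsinh y)=2y\sqrt{1+y^2}$. Hence
\[
I_R\le C\lambda^{1-\rho}\int_0^{\sinh R}\frac{y}{(1+y^2)^{3/2}}\Big(1-\frac{y^2}{\sinh^2R}\Big)^{-1/2}dy=C\lambda^{1-\rho}\tanh^2R .
\]
By \eqref{var2} and \eqref{iso},
\begin{equation}\label{small2}
\Var\cL(B_R)[2]\le C\mu^2\lambda^{-1-\rho}|\partial B_R|\le C\Lambda/T .
\end{equation}

\medskip\noindent\emph{Step 2: the variance for $n\ge3$.}
Fix $\tau>0$. Then $\cosh r\to1$. Also $w_R(r)\to1$ by Lemma \ref{integ}(b), because $r/R_1\le\tau/T$. Finally $M(r)\to M_\infty(\tau)$, where $M_\infty$ is the Euclidean matrix of Lemma \ref{cov}(iv). By Lemmas \ref{rem} and \ref{integ}(b), \eqref{env} and dominated convergence,
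\begin{align*}
\Lambda^{-1}\Var\cL(B_R)[q]&\longrightarrow v_q:=\int_{\R^n}\psi_q(M_\infty(|x|))\,dx\qquad(q\ge4),\\
\Lambda^{-1}\sum_{q\ge4}\Var\cL(B_R)[q]&\longrightarrow v_\infty:=\int_{\R^n}\Psi_4(M_\infty(|x|))\,dx .
\end{align*}
The bounds \eqref{env} pass to $M_\infty$. For $t<1$ we therefore have
\[
\sum_{q\ge4}t^qv_q=\int_{\R^n}\Psi_4(tM_\infty(|x|))\,dx .
\]
Let $t\uparrow1$, using monotone convergence on the left and dominated convergence on the right. This gives $\sum_{q\ge4}v_q=v_\infty$. Together with \eqref{small2}, it follows that $\Lambda^{-1/2}(\cL(B_R)-\E\cL(B_R))$ satisfies (a) and (c) of Theorem \ref{NP}.

We now check that $v_4>0$. Split $G_4$ according to its Hermite degree in each of the $k$ rows. Evaluated on the Euclidean jets, the parts are mutually uncorrelated stationary fields with integrable covariances. Each of them therefore contributes a non-negative amount to $v_4$, and it suffices to consider $G_4^{(1)}$.

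In a fixed frame, corresponding rows of the Euclidean jets at $0$ and $x$ have cross-covariance $\int_Se^{ix\cdot\eta}\,\bar{\mathbf e}_\eta\mathbf e_\eta^\top d\sigma(\eta)$. By \eqref{wick}, the covariance of $G_4^{(1)}$ is the Fourier transform of a measure $\nu$ on $\R^n$. Namely, $\nu$ is the image of
\[
24\,|g(\mathbf e_{\eta_1},\dots,\mathbf e_{\eta_4})|^2\,d\sigma^{\otimes4}
\]
under the map $(\eta_1,\dots,\eta_4)\mapsto\eta_1+\dots+\eta_4$. This covariance is integrable. So $\nu$ has a continuous density, whose value at $0$ is $(2\pi)^{-n}$ times the contribution of $G_4^{(1)}$ to $v_4$.

Take $\eta'\neq\eta$ close to $\eta$. At the point $(\eta,\eta',-\eta,-\eta')$ the sum vanishes, and the weight is positive by \eqref{gee} and continuity. The sum map is a submersion there, since $\eta^\perp+\eta'^\perp=\R^n$. Hence the density of $\nu$ is positive at $0$. We conclude that $\Var\cL(B_R)\sim v_\infty\Lambda$ with $v_\infty>0$.

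\medskip\noindent\emph{Step 3: the variance for $n=2$.}
Here $k=1$ and $\Lambda=|B_R|/8$. By Lemma \ref{rem} and \eqref{env}, the chaoses of order $q\ge6$ have total variance $O(\Lambda)$. It remains to study
\[
\Var\cL(B_R)[4]=2\pi\Lambda\int_0^{2R}\lambda\,\psi_4(M(r))\,w_R(r)\sinh r\,dr .
\]
The integrand is at most $C\min(\lambda\sinh r,1/\sinh r)$ in absolute value. So the ranges $r\le\lambda^{-1/2}$ and $R_1\le r\le2R$ contribute $O(1)$ to the integral. On the remaining range, replacing $w_R$ by $1$ also costs $O(1)$, because $1-w_R(r)\le Cr/R_1$.

On that range, Lemma \ref{cov}(v) gives, in its notation,
\[
\psi_4(M(r))=\frac{a_\lambda^4\,\Pi(\alpha r+\delta_\lambda)+O(1/(\alpha r))}{(\alpha\sinh r)^2},\qquad
\Pi(\phi):=\psi_4\big(\re(e^{i\phi}\,\bar{\mathbf e}\mathbf e^\top)\big).
\]
By \eqref{wick} and \eqref{gee}, the trigonometric polynomial $\Pi$ has constant term
\[
24\cdot\frac{6}{16}\cdot\frac1{48^2}=\frac1{256}.
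\]
Its oscillating terms contribute $O(1)$ to the integral, by the second mean value theorem. The error term also contributes $O(1)$. Finally,
\[
\int_{\lambda^{-1/2}}^{R_1}\frac{dr}{\sinh r}=\log T+O(1),\qquad \frac{\lambda}{\alpha^2}\to1,\qquad a_\lambda^4\to\frac4{\pi^2}.
\]
Therefore
\[
\Var\cL(B_R)\sim\Var\cL(B_R)[4]\sim2\pi\cdot\frac{|B_R|}8\cdot\frac4{256\pi^2}\log T=\frac{|B_R|\log T}{256\pi}.
\]
In particular, (a) and (c) of Theorem \ref{NP} hold for $\widetilde\cL(B_R)$.

\medskip\noindent\emph{Step 4: the contractions.}
Take $D=B_R$. By \eqref{env}, Lemma \ref{integ}(b) and Schur's test,
\begin{align*}
\|A_1\|_{\rm HS}^2&\le C|B_R|\,\lambda^{-\rho}\int_0^{2R}e^{-\rho r}dr\le C|B_R|\,\lambda^{-n/2}\,T,\\
\|A_3\|_{\rm op}&\le C\lambda^{-\rho}\int_0^{2R}(\sqrt\lambda\sinh r)^{-1/2}dr\le C\lambda^{-n/2}\,T^{1/2}.
\end{align*}
Since $|B_R|\ge cR_1^n$, Lemma \ref{contr} gives, for $q\ge4$,
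\[
\frac{\mu^4\|h_q\otimes_ph_q\|^2}{\Lambda^2}\le\frac{C_qT^2}{\lambda^{n/2}|B_R|}\le C_qT^{2-n}.
\]
This tends to $0$ if $n\ge3$. If $n=2$, it tends to $0$ once $\Lambda$ is replaced by the correct normalization $\Lambda\log T$. The case $q=2$ is covered by \eqref{small2}. So (b) holds, and Theorem \ref{NP} gives the Central Limit Theorem. The last assertion of Theorem \ref{high} follows from \eqref{small2}. \qed

\appendix

\section{Covariance structure}\label{appA}

Formula \eqref{M} is obtained by differentiating $F(d(x,y))$. One uses that the mixed second derivative of the distance, in parallel unit directions orthogonal to the geodesic, equals $-1/\sinh r$.

\begin{lemma}\label{cov}
\begin{itemize}
\item[(i)] $1-F(r)^2\ge c\lambda\min(r,1,\lambda^{-1/2})^2$, with $c$ independent of $\lambda$.
\item[(ii)] If $\lambda<\rho^2$, then $\gamma(r)\le Ce^{-sr}$. Moreover $e^{sr}F(r)\to c_s$ and $e^{sr}F'(r)\to-s\,c_s$ as $r\to\infty$. If $\lambda\ge\rho^2$, then $\gamma(r)\le C(1+r)e^{-\rho r}$. Here $C$ may depend on $\lambda$.
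\item[(iii)] If $\lambda\ge\rho^2+1$, then $\gamma(r)\le C(1+\sqrt\lambda\sinh r)^{-\rho}$, with $C$ independent of $\lambda$.
\item[(iv)] As $\lambda\to\infty$, $M(\tau/\sqrt\lambda)\to M_\infty(\tau)$ locally uniformly in $\tau>0$. Here $M_\infty$ is the analogue of \eqref{M} for the field on $\R^n$ with covariance $\int_Se^{ix\cdot\eta}d\sigma(\eta)$.
\item[(v)] Let $n=2$, $\alpha=\sqrt{\lambda-\rho^2}\ge1$ and $\mathbf e=(1,i\sqrt2,0)$. There are real numbers $a_\lambda,\delta_\lambda$, with $a_\lambda^2\to2/\pi$ as $\lambda\to\infty$, such that uniformly for $\lambda^{-1/2}\le r\le1$,
\[
M(r)=(\alpha\sinh r)^{-1/2}\Big(a_\lambda\re\big(e^{i(\alpha r+\delta_\lambda)}\,\bar{\mathbf e}\mathbf e^\top\big)+O\Big(\frac1{\alpha r}\Big)\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\mathcal E=F^2+F'^2/\lambda$. By \eqref{ode}, $\mathcal E'=-(4\rho/\lambda)\coth r\,F'^2\le0$. Hence $|F'|\le\sqrt\lambda$, and $F\ge1/2$ on $[0,r_0]$, where $r_0=\frac12\min(1,\lambda^{-1/2})$. On this interval
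\[
-F'(r)=\frac{\lambda}{\sinh^{2\rho}r}\int_0^rF(t)\sinh^{2\rho}t\,dt\ge c\lambda r,
\]
and so $-\mathcal E'(r)\ge c\lambda r$. Therefore $1-F(r)^2\ge1-\mathcal E(\min(r,r_0))\ge c\lambda\min(r,r_0)^2$.

(ii) With $\chi^2=(1-\theta_1)/2$, the base in \eqref{sph} is $b=e^r\chi^2+e^{-r}(1-\chi^2)$. We have $|\partial_rb|\le b$, and $\partial_rb/b\to1$ for $\chi>0$. Moreover
\[
F'=-s\int_Sb^{-s}\,\frac{\partial_rb}{b}\,d\sigma .
\]
If $0<s<\rho$, then $e^{sr}b^{-s}$ increases to $\chi^{-2s}$. This gives the two limits, as well as $|F|+|F'|\le Ce^{-sr}$. If $\re s=\rho$, then $b\ge\max(e^r\chi^2,e^{-r})$ gives
\[
|F|+|F'|\le C\int_Sb^{-\rho}d\sigma\le C(1+r)e^{-\rho r}.
\]
For $r\ge1$, the other entries of \eqref{M} are bounded by $C(|F|+|F'|)$, by \eqref{ode}. For $r\le1$, use $\gamma\le1$.

(iii) Put $\alpha=\sqrt{\lambda-\rho^2}\asymp\sqrt\lambda$ and $\Phi=F\sinh^\rho r$. Then \eqref{ode} becomes
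\[
\Phi''+\alpha^2\Phi=\frac{\rho(\rho-1)}{\sinh^2r}\,\Phi .
\]
Hence $\zeta=e^{-i\alpha r}(\Phi-i\Phi'/\alpha)$ satisfies $|\zeta'|\le C|\zeta|/(\alpha r^2)$. Since $|F|\le1$ and $|F'|\le\sqrt\lambda$, we have $|\zeta(\lambda^{-1/2})|\le C\alpha^{-\rho}$. Gronwall's lemma shows that $\zeta$ has a limit at infinity and that, for $r\ge\lambda^{-1/2}$,
\begin{equation}\label{wkb}
|\zeta(r)|\le C\alpha^{-\rho},\qquad|\zeta(r)-\zeta(\infty)|\le\frac{C\alpha^{-\rho}}{\alpha r}.
\end{equation}
In this range $\coth r\le C\alpha$. We also have the identities
\begin{equation}\label{back}
F=\frac{\Phi}{\sinh^\rho r},\qquad F'=\frac{\Phi'}{\sinh^\rho r}-\rho\coth r\,F,\qquad F''=-\lambda F-2\rho\coth r\,F' .
\end{equation}
Together they show that every entry of $M(r)$ is $O((\alpha\sinh r)^{-\rho})$. For $r\le\lambda^{-1/2}$, use $\gamma\le1$.

(iv) At $r=\tau/\sqrt\lambda$, the integrand of \eqref{sph} converges to $e^{\pm i\tau\theta_1}$, where the sign depends only on the choice of the square root in $s$. The convergence is locally uniform for complex $\tau$, so the derivatives in $\tau$ converge too.

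(v) Write $\sqrt\alpha\,\zeta(\infty)=a_\lambda e^{i\delta_\lambda}$ and $\phi=\alpha r+\delta_\lambda$. By \eqref{wkb} and \eqref{back},
\[
\sqrt{\alpha\sinh r}\,\Big(F,\ \frac{F'}{\sqrt\lambda},\ -\frac{F''}\lambda,\ \frac{F'}{\lambda\sinh r}\Big)=a_\lambda(\cos\phi,\,-\sin\phi,\,\cos\phi,\,0)+O\Big(\frac1{\alpha r}\Big).
\]
This is the stated expansion. At $r=\tau/\sqrt\lambda$, with $\tau\ge1$ fixed, it gives
\[
a_\lambda^2=\alpha\sinh r\;\mathcal E(r)+O(1/\tau).
\]
By (iv), the first term tends to $\tau(J_0(\tau)^2+J_1(\tau)^2)$ as $\lambda\to\infty$, where $J_0$ and $J_1$ are Bessel functions. This expression tends to $2/\pi$ as $\tau\to\infty$.
\end{proof}

\section{Integration of radial kernels}\label{appB}

The composition of two non-negative radial kernels is invariant under isometries. It is therefore radial, and in particular symmetric. It follows that such kernels commute. Part (a) of the next lemma is Herz's classical bound \cite{Hz70}.

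\begin{lemma}\label{integ}
Let $h\ge0$ be a Borel function on $[0,\infty)$, and let $\Xi=F_{\rho^2}$.
\begin{itemize}
\item[(a)] The operator with kernel $h(d(x,y))$ has norm at most $\int h(|x|)\Xi(|x|)dx$ on $L^2(\HH^n)$. In particular,
\[
\iint_{D\times D}h(d(x,y))\,dx\,dy\le|D|\int_{\HH^n}h(|x|)\,\Xi(|x|)\,dx .
\]
\item[(b)] Let $w_R(r)$ be the volume of the intersection of two balls of radius $R$ with centres at distance $r$, divided by $|B_R|$. Then
\[
\iint_{B_R\times B_R}h(d(x,y))\,dx\,dy=|B_R|\int_{\HH^n}h(|x|)\,w_R(|x|)\,dx ,
\]
and
\[
1-\frac{Cr}{\min(R,1)}\le w_R(r)\le\frac{1_{\{r\le2R\}}}{\cosh^{2\rho}(r/2)} .
\]
Moreover, as $R\to\infty$,
\[
w_R(r)\longrightarrow w(r):=\int_S\min\big\{1,(\cosh r-\theta_1\sinh r)^{-2\rho}\big\}\,d\sigma(\theta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $\Xi(|x|)$ is a positive eigenfunction of $\Delta$. By the mean value property,
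\[
\int h(d(x,y))\,\Xi(|y|)\,dy=\Xi(|x|)\int h(|y|)\,\Xi(|y|)\,dy .
\]
Schur's test gives the claim.

(b) Let $U$ and $W$ be the kernels $1_{\{d(x,y)<R\}}$ and $h(d(x,y))$. The integral identity says that $(UWU)(o,o)=(WUU)(o,o)$, which holds because the kernels commute.

For $r<R$ the intersection of the two balls contains a ball of radius $R-r$. The lower bound on $w_R$ thus follows from \eqref{iso}.

For the upper bound, let $r\le2R$ and let $m$ be the midpoint of the centres $x,y$. For every point $z$,
\[
\cosh d(z,x)+\cosh d(z,y)=2\cosh(r/2)\cosh d(z,m).
\]
So the intersection lies in a ball of radius $R'\le R$, where $\cosh R'=\cosh R/\cosh(r/2)$. Both $|B_R|/\sinh^{2\rho}R$ and $\tanh R$ increase with $R$. Hence
\[
w_R(r)\le\frac{|B_{R'}|}{|B_R|}\le\Big(\frac{\sinh R'}{\sinh R}\Big)^{2\rho}\le\Big(\frac{\cosh R'}{\cosh R}\Big)^{2\rho}=\frac1{\cosh^{2\rho}(r/2)} .
\]

Finally, let $z$ be uniform in $B_R$, with direction $\theta$, and let $x$ lie at distance $r$ from $o$ in the first coordinate direction. The variable $R-|z|$ is independent of $\theta$ and converges in law to an exponential variable of rate $2\rho$. By the law of cosines, $d(z,x)-|z|\to\log(\cosh r-\theta_1\sinh r)$ as $|z|\to\infty$. Since $w_R(r)=\mathbb P(d(z,x)-|z|<R-|z|)$, the limit follows.
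\end{proof}

\section{Square integrability and chaotic decomposition}\label{appC}

\begin{proof}[Proof of Proposition \ref{chaos} and Lemma \ref{square}]
Consider the function $\sqrt{2\pi}\,(2\varepsilon)^{-1}1_{[-\varepsilon,\varepsilon]}$. Its coefficient along $H_j/\sqrt{j!}$ is the average of $H_j(a)e^{-a^2/2}/\sqrt{j!}$ over $|a|\le\varepsilon$. This coefficient tends to $H_j(0)/\sqrt{j!}$. It is bounded uniformly in $j$ and $\varepsilon$, by Cram\'er's inequality $|H_j(a)|e^{-a^2/4}\le C\sqrt{j!}$.

Since $J$ is square integrable, the components $G_q^\varepsilon$ converge to polynomials $G_q$, and $\E\,G_q^\varepsilon(Z)^2\le C(1+q)^k$. The cross-covariance of $Z$ and $\tilde Z$ acts on the $q$-th chaos through its $q$-th tensor power. Therefore
\begin{equation}\label{arc}
|\E[G_q^\varepsilon(Z)G_q^\delta(\tilde Z)]|\le C(1+q)^k\|M\|^q ,
\end{equation}
and the same bound holds for $\psi_q(M)$.

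Suppose that $|M_{00}|<1$. The density of $(Z_0,\tilde Z_0)$ is $(2\pi)^{-k}(1-M_{00}^2)^{-k/2}e^{-\mathcal Q/2}$, where $\mathcal Q=\mathcal Q(a,b)$ is a positive quadratic form. Thus $\E[G^\varepsilon(Z)G^\delta(\tilde Z)]$ is the average of
\[
\bar J^{-2}\,(1-M_{00}^2)^{-k/2}\,e^{-\mathcal Q(a,b)/2}\;\E[J(Z')J(\tilde Z')\mid Z_0=a,\ \tilde Z_0=b]
\]
over $(a,b)\in[-\varepsilon,\varepsilon]^k\times[-\delta,\delta]^k$. Under the conditioning, each entry of $Z'$ and $\tilde Z'$ is Gaussian, with variance at most $1$ and mean at most $\sqrt{\mathcal Q}$ in absolute value. The conditional expectation is therefore at most $C(1+\mathcal Q)^k$. It is also continuous in $(a,b)$. Hence
\begin{equation}\label{twopt}
\E[G^\varepsilon(Z)G^\delta(\tilde Z)]\le C(1-M_{00}^2)^{-k/2},\qquad\lim_{\varepsilon,\delta\to0}\E[G^\varepsilon(Z)G^\delta(\tilde Z)]=\Psi(M).
\end{equation}
This gives the bound on $\Psi$. Together with \eqref{arc} and dominated convergence, it also gives $\Psi(M)=\sum_q\psi_q(M)$ for $\|M\|<1$.

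Now let $\varphi$ be continuous with compact support, and put
\[
\cL^\varepsilon(\varphi)=\mu\int\varphi(x)\,G^\varepsilon(X(x))\,dx=\frac1{(2\varepsilon)^k}\int\varphi\,1_{[-\varepsilon,\varepsilon]^k}(u)\,J(\nabla u)\,dx .
\]
Since $0$ is almost surely a regular value, the coarea formula shows that $\cL^\varepsilon(\varphi)\to\cL(\varphi)$ almost surely. The function $(1-F(d(x,y))^2)^{-k/2}$ is locally integrable, by Lemma \ref{cov}(i) and $k<n$. By \eqref{twopt} and dominated convergence, $\E[\cL^\varepsilon(\varphi)\cL^\delta(\varphi)]$ tends to the right side of \eqref{KR} as $\varepsilon,\delta\to0$. So $\cL^\varepsilon(\varphi)$ is Cauchy in $L^2(\Omega)$, and its limit is $\cL(\varphi)$. This proves \eqref{KR} for such $\varphi$. Projecting on the $q$-th chaos proves \eqref{proj}.

By polarization, \eqref{KR} identifies the second moment measure of $\cL$. It therefore holds for all bounded Borel functions with bounded support. Any such function is the almost everywhere limit of uniformly bounded continuous functions with a common compact support. By \eqref{KR}, the corresponding variables $\cL(\cdot)$ converge in $L^2(\Omega)$, so \eqref{proj} extends as well. The case $q=0$ gives the mean in Lemma \ref{square}.
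\end{proof}

\end{document}
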